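# Complexity-Theoretic Regularity for Quantum States

Claude

*Autonomous unpublished manuscript*

## Abstract

The complexity-theoretic Regularity Lemma, its strengthening through multicalibration, and their consequences for hardness and pseudoentropy concern classical inputs. We study which of them remain true when the input is a quantum state.

The Regularity Lemma does. In any bipartite state, a register of $\ell$ qubits can be simulated from a single copy of the other register, using $\mathrm{poly}(2^\ell/\epsilon)$ calls to the distinguishers. We also prove quantum versions of the Dense Model Theorem and the Hardcore Lemma.

We then answer the question of Chen, Chung, Lai, Vadhan, and Wu (2017) about the leakage chain rule for pseudoentropy. The rule holds for quantum sources and quantum leakage, with the optimal loss of $2\ell$ bits, when the side information is classical. With quantum side information it is false: assuming quantum-secure injective one-way functions, one leaked bit can reduce pseudoentropy from any polynomial to less than 2.

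Finally, relative to an oracle, the equivalence between unpredictability and pseudoentropy fails already for four-bit labels. So the multiclass Multicalibration Theorem has no quantum analogue that retains this consequence.

## 1 Introduction

We first recall the classical theory and the obstacle to extending it to quantum information, and then state our results.

### 1.1 Regularity and multicalibration

Let $(X,B)$ be jointly distributed, with $B$ taking $L=2^\ell$ values, and let $\mathcal F$ be a family of distinguishers. The Regularity Lemma of Trevisan, Tulsiani, and Vadhan [TTV09] gives a randomized function $h$, of low complexity relative to $\mathcal F$, such that $(X,h(X))$ is indistinguishable from $(X,B)$. For general $L$ it is also called the Leakage Simulation Lemma [JP14]. In algorithmic fairness, the same guarantee is called multiaccuracy.

Multicalibration [HKRR18] is stronger. It gives a low-complexity partition of the domain such that $B$ looks independent of $X$ inside each piece. Casacuberta, Dwork, and Vadhan [CDV24] used it to strengthen three theorems:

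- the Hardcore Lemma [Imp95, Hol05];
- the Dense Model Theorem [RTTV08];
- the equivalence between unpredictability and pseudo-average min-entropy (PAME) [VZ12, Zhe14].

Later work extends this approach to uniform distinguishers, large alphabets, and general entropies and losses [HV25, GPT26]. The common message is that, for short $B$, computational hardness is indistinguishable from information-theoretic hardness.

### 1.2 Quantum inputs

These proofs evaluate many distinguishers on the same input $x$ and combine the answers. If $X$ is a quantum state, there is only one copy, and the distinguishers need not commute.

Chen, Chung, Lai, Vadhan, and Wu [CCLVW17] proved the simulation lemma for quantum $B$ and classical $X$. They deduced the *leakage chain rule* for classical $X$ and $Z$: leaking $\ell$ qubits reduces the pseudoentropy of $X$ given $Z$ by at most $\ell$. They asked whether a chain rule holds when the source $X$ or the side information $Z$ is quantum.

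Subsequent work obtained chain rules for a different quantity, unpredictability entropy [AA25, AHRA26], and records that the case of [CCLVW17] is the only one known for pseudoentropy. A hardcore theorem for quantum distinguishers with classical inputs appears in [BS26].

### 1.3 Our contributions

**The Regularity Lemma.** Our first result removes all classicality assumptions.

**Theorem 1.1** (informally stated). *For every state $\rho_{XB}$, there is a channel $\mathcal S$ from $X$ to $XB$, of complexity $\mathrm{poly}(L/\epsilon)$ relative to $\mathcal F$, such that $\mathcal S(\rho_X)$ is $(\mathcal F,\epsilon)$-indistinguishable from $\rho_{XB}$. The channel acts on $X$ only through calls to $\mathcal F$.*

The complexity does not depend on the dimension of $X$. By the last sentence of the theorem, classical parts of $X$ are left unchanged, so the earlier lemmas are special cases up to the choice of polynomial.

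**The leakage chain rule.** The question of [CCLVW17] has different answers for the source and for the side information.

**Theorem 1.2** (informally stated). *If $Z$ is classical, and $X$ and $B$ are quantum, then leaking $B$ reduces the pseudoentropy of $X$ given $Z$ by at most $2\ell$.*

**Theorem 1.3** (informally stated). *Assume quantum-secure injective one-way functions exist. For every polynomial $m$ there are efficiently preparable states, with $X$ classical and $B$ a classical bit, in which $X$ has pseudoentropy at least $m$ given $Z$, and less than $2$ given $(Z,B)$.*

We use *relaxed* HILL pseudoentropy throughout. Its chain rule holds classically [DP08, RTTV08, GW11], whereas that of the unrelaxed notion already fails classically [KPW13].

**The Hardcore Lemma and PAME.** Classically, the PAME theorem for one bit is equivalent to the optimal Hardcore Lemma [Zhe14]. This case survives, but the general theorem does not.

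**Theorem 1.4** (informally stated). *If no efficient measurement of $X$ guesses a bit $B$ with probability above $p$, then $\rho_{XB}$ is indistinguishable from a state in which no measurement at all succeeds with probability above $p+\epsilon$.*

**Theorem 1.5** (informally stated). *Relative to an oracle, there are states in which $X$ has $n$ qubits and $B$ is classical, circuits of size $2^{c\sqrt{n/\ell}}$ guess $B$ with probability at most $4/L+o(1)$, and yet $B$ has pseudoentropy less than $\log 3$ given $X$. Here $c>0$ is a constant.*

### 1.4 Common themes

The following table summarizes the results.

| Statement | Status for quantum inputs |
|---|---|
| Regularity Lemma (multiaccuracy) | True (Theorem 3.2) |
| Dense Model Theorem, with postselected models | True (Corollary 3.3) |
| Chain rule, classical side information | True, with loss $2\ell$ (Theorem 4.1) |
| Chain rule, quantum side information | False, given injective one-way functions (Theorem 4.2) |
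| Hardcore Lemma (PAME for one bit) | True (Theorem 5.1) |
| PAME for four or more bits | False relative to an oracle (Theorem 5.2) |

*Matrix inverses replace pointwise operations.* Classical proofs take maxima and thresholds separately for each $x$. Our positive results use matrix inverses instead, which respect the operator order and can be applied to one copy of a state.

*A test can certify that both of two alternatives are present.* A classical sample shows only one of two strings $y,y'$. A quantum test can verify the superposition $|y\rangle\pm|y'\rangle$. If at least one of the strings reveals the secret, then every state passing the test has low entropy, even when it is hard to tell which string that is. Both counterexamples use this.

### 1.5 Proof techniques

As in [TTV09, CCLVW17], the min-max theorem reduces simulation to answering one averaged test $A$. Classically, the answer is to output $\arg\max_b A(x,b)$. We lower a threshold through the spectrum of $A$, and let $M_j$ be the partial trace over $B$ of the part above the $j$-th threshold. After scaling, the operators $I-(I+M_j)^{-1}$ increase with $j$, so their increments form a measurement. We factor each increment so that the output state lies near the corresponding threshold. Related uses of resolvents appear in quantum decoding [BT23]. The circuits come from singular value transformation [GSLW19] and randomized Hamiltonian simulation [LMR14, Cam19].

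Theorem 1.3 uses the trapdoor commitments of Feige and Shamir [FS89]. We put two keys in superposition, at most one of which has a trapdoor. Such key pairs were used for another purpose in [GOS06].

Theorem 1.4 averages Schur complements of a block tridiagonal matrix, in the spirit of Ando [And73]. The contrast with Theorem 1.5 was suggested by Kavruk's results on Riesz interpolation in operator algebras [Kav12].

For Theorem 1.5 we need trees in which it is hard to find the direction of the root. Ours resemble the decorated trees used against classical algorithms in [GHV21]; see also [MRS25] on classical local orientation. We prove a quantum lower bound by the adversary method [Amb02].

### 1.6 Organization of the paper

Section 2 contains definitions and two tools. Section 3 treats regularity, Section 4 the chain rule, and Section 5 the Hardcore Lemma and PAME. Section 6 lists open problems. Two lemmas are proved in the appendices.

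## 2 Notation and Preliminaries

The register $B$ has $\ell\ge1$ qubits, $L=2^\ell$, and $0<\epsilon<1/2$. Logarithms are base 2. We omit identity operators when they are clear from context. A register is *classical* in a state if the state is block diagonal in that register's computational basis.

Circuits use a fixed finite universal gate set that is closed under inverses and contains the NOT, CNOT, Hadamard, and Toffoli gates. Ancillas in state $|0\rangle$ and discarding are free.

### 2.1 Indistinguishability and pseudoentropy

**Definition 2.1** (Tests). A *test* $f$ applies a unitary $U_f$ to its input and a workspace initialized to $|0\rangle$, and then measures one workspace qubit. It accepts $\rho$ with probability $\operatorname{tr}A_f\rho$, where $0\preceq A_f\preceq I$. For a finite family $\mathcal F$ of tests, $\rho$ and $\sigma$ are *$(\mathcal F,\epsilon)$-indistinguishable* if $|\operatorname{tr}A_f(\rho-\sigma)|\le\epsilon$ for all $f\in\mathcal F$. We write $(s,\epsilon)$ when $\mathcal F$ consists of all tests with at most $s$ gates.

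We always add to $\mathcal F$ the complementary tests $I-A_f$, which cost one NOT gate. An *averaged test* is a convex combination of the operators $A_f$.

**Definition 2.2** (Relative complexity). A procedure has *complexity $q$ relative to $\mathcal F$* if it is a probability distribution over circuits with at most $q$ gates. An oracle gate $U_f$ or $U_f^\dagger$ counts as one gate.

**Definition 2.3** (Pseudoentropy). We write $\mathrm H_{\min}(X|Z)_\sigma\ge k$ if $\sigma_{XZ}\preceq2^{-k}I_X\otimes\omega_Z$ for some state $\omega$. We write $\mathrm H^{\mathrm{HILL}}_{s,\epsilon}(X|Z)_\rho\ge k$ if $\rho$ is $(s,\epsilon)$-indistinguishable from such a $\sigma$.

For classical $X$, the quantity $2^{-\mathrm H_{\min}(X|Z)}$ is the optimal probability of guessing $X$ by measuring $Z$ [KRS09].

### 2.2 Computing with an averaged test

Fix an averaged test $A$ on $XB$. We write poly for any quantity bounded by a fixed polynomial in $L/\epsilon$.

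**Definition 2.4** (Accessible operators). Start from $A$ and the operators $I_X\otimes|i\rangle\langle j|$, where $i$ and $j$ index basis vectors of auxiliary registers of dimension poly, including $B$. An operator is *accessible* if it is obtained from these by a constant number of rounds of the following operations:

1. adjoints, products of two operators, and tensoring with the identity on an auxiliary register;
2. linear combinations of poly many operators, with coefficients of magnitude poly;
3. $T\mapsto g(T)$ for Hermitian $T$, where $g$ is real and satisfies $|g(x)|\le\mathrm{poly}$ and $|g(x)-g(y)|\le\mathrm{poly}\cdot|x-y|^{1/2}$ on an interval containing the spectrum of $T$.

**Lemma 2.5.** *An accessible isometry can be implemented to within diamond distance $\zeta$ with complexity $\mathrm{poly}(L/(\epsilon\zeta))$ relative to $\mathcal F$, acting on $X$ only through oracle gates. The same holds for the measurement $\{Y,I-Y\}$, for any accessible $0\preceq Y\preceq I$.*

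This is a routine combination of known tools, given in Appendix A.

### 2.3 Certifying low entropy

**Lemma 2.6.** *Let $\gamma$ map basis strings of $Z$ to basis strings of $X$, and call a string $(x,z)$ guessed if $x=\gamma(z)$. Consider disjoint pairs $\{y,y'\}$ of basis strings of $XZ$, each containing a guessed string. Let $\Pi$ project onto the span of one vector $(|y\rangle\pm|y'\rangle)/\sqrt2$ for each pair. Then every state $\tau$ with $\operatorname{tr}\Pi\tau\ge0.99$ has $\mathrm H_{\min}(X|Z)_\tau<\log3$.*

*Proof.* Let $Q$ project onto the span of the guessed strings. The vectors spanning $\Pi$ have disjoint supports, so $\Pi Q\Pi$ is diagonal in that basis, and $\Pi Q\Pi\succeq\Pi/2$. For a purification $v$ of $\tau$,
$$\|Qv\|\ge\|Q\Pi v\|-\|(I-\Pi)v\|\ge\sqrt{0.495}-0.1>0.6 .$$
Thus $\operatorname{tr}Q\tau>1/3$. Since $\operatorname{tr}_XQ=I_Z$, the inequality $\tau\preceq2^{-k}I\otimes\omega$ implies $\operatorname{tr}Q\tau\le2^{-k}$. ∎

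## 3 The Regularity Lemma

### 3.1 An efficient maximum over $B$

Fix an averaged test $A$ on $XB$ and an integer $m\le\mathrm{poly}$. Set $\delta=1/m$ and $a_j=1-j\delta$ for $0\le j\le m$. Define windows on $[0,1]$ by
$$\phi_j(a)=\begin{cases}\cos\big(\tfrac{\pi}{2}m(a-a_j)\big)&\text{if }|a-a_j|\le\delta,\\0&\text{otherwise.}\end{cases}$$
They satisfy $\sum_{j=0}^m\phi_j^2=1$.

Let $B'$ be a second register of $\ell$ qubits. Let $V:X\to XBB'$ be the isometry that appends a maximally entangled state on $BB'$. Then $V^\dagger EV=L^{-1}\operatorname{tr}_BE$ for every operator $E$ on $XB$. For $0\le j<m$, put
$$E_j=\sum_{i\le j}\phi_i(A)^2,\qquad N_j=\frac{L}{\sqrt\delta}\,\phi_j(A)V,\qquad G_j=\Big(I+\sum_{i\le j}N_i^\dagger N_i\Big)^{-1}=\Big(I+\frac L\delta\operatorname{tr}_BE_j\Big)^{-1},$$
and let $G_{-1}=I$. Finally, define
$$K_j=\big(I+N_jG_{j-1}N_j^\dagger\big)^{-1/2}N_jG_{j-1}\quad(j<m),\qquad K_m=VG_{m-1}^{1/2},\qquad Y=\frac1m\sum_{j<m}(I-G_j).$$

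**Lemma 3.1.** *The operator $K=\sum_{j=0}^m|j\rangle\otimes K_j$ is an accessible isometry, and $0\preceq Y\preceq I$ is accessible. Moreover,*
$$Y\otimes I_B\succeq A-2\delta\qquad\text{and}\qquad K^\dagger AK\succeq Y-\delta .$$

*Proof.* Each $G_j$ is defined directly from a sum, without recursion. So the formulas above use a constant number of rounds of Definition 2.4. Also $0\preceq G_j\preceq I$, which gives $0\preceq Y\preceq I$.

Since $G_j^{-1}=G_{j-1}^{-1}+N_j^\dagger N_j$, the Woodbury identity gives
$$G_{j-1}-G_j=G_{j-1}N_j^\dagger\big(I+N_jG_{j-1}N_j^\dagger\big)^{-1}N_jG_{j-1}=K_j^\dagger K_j .$$
Hence $\sum_{i\le j}K_i^\dagger K_i=I-G_j$ for $j<m$. Adding $K_m^\dagger K_m=G_{m-1}$ shows that $K$ is an isometry. Averaging over $j<m$ shows that $Y=\sum_{j=0}^ma_jK_j^\dagger K_j$.

For the first inequality, average $PE_jP^\dagger$ over the $L^2$ Pauli operators $P$ on $B$. The result is $L^{-1}\operatorname{tr}_BE_j\otimes I_B$. All terms are positive semidefinite and one of them is $E_j$, so $E_j\preceq L\operatorname{tr}_BE_j\otimes I_B$. Inversion reverses the operator order, and therefore
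$$G_j\otimes I_B\preceq(I+E_j/\delta)^{-1}\preceq I-E_j+\delta .$$
The last step uses $0\preceq E_j\preceq I$ and the inequality $(1+e/\delta)^{-1}\le1-e+\delta$ for $e\in[0,1]$. That inequality holds at both endpoints, and its left side is convex. It follows that
$$Y\otimes I_B\succeq\frac1m\sum_{j<m}E_j-\delta=\sum_{i=0}^ma_i\phi_i(A)^2-\delta\succeq A-2\delta .$$

For the second inequality, let $j<m$. The Hermitian operator $N_jG_{j-1}N_j^\dagger$ preserves the range of $N_j$. So the range of $K_j$ lies in that of $N_j$, and hence in that of $\phi_j(A)\otimes I_{B'}$. On this subspace $A\succeq a_j-\delta$. Thus $K_j^\dagger AK_j\succeq(a_j-\delta)K_j^\dagger K_j$. This also holds for $j=m$, since $a_m=0$. Summing over $j$ completes the proof. ∎

### 3.2 The quantum Regularity Lemma

**Theorem 3.2.** *Let $\rho_{XB}$ be any state and $\mathcal F$ a finite family of tests on $XB$. There is a channel $\mathcal S:X\to XB$, of complexity $\mathrm{poly}(L/\epsilon)$ relative to $\mathcal F$, such that $\mathcal S(\rho_X)$ and $\rho_{XB}$ are $(\mathcal F,\epsilon)$-indistinguishable. It acts on $X$ only through oracle gates, and it is a uniform mixture of $O(\log|\mathcal F|/\epsilon^2)$ circuits.*

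**Interpretation.** If $X$ has $n$ qubits, then tests of size $s$ are fooled by a single circuit of size $\mathrm{poly}(s,n,L,1/\epsilon)$. The simulator may disturb $X$. Some disturbance has to be allowed, since a channel that leaves every state of $X$ intact can only append an independent $B$.

*Proof.* Fix an averaged test $A$, and take $m=\lceil8/\epsilon\rceil$. Let $\mathcal R$ apply $K$ and then discard $j$ and $B'$. By Lemma 3.1,
$$\operatorname{tr}A\,\mathcal R(\rho_X)\ge\operatorname{tr}Y\rho_X-\delta\ge\operatorname{tr}A\rho_{XB}-3\delta .$$
Implement $K$ by Lemma 2.5 with error $\epsilon/8$. Some circuit $C$ in the resulting distribution satisfies $\operatorname{tr}A(\rho_{XB}-C(\rho_X))\le\epsilon/2$.

Now consider the finite zero-sum game in which one player picks $f\in\mathcal F$, the other picks a circuit $C$ of this form and complexity, and the payoff is $\operatorname{tr}A_f(\rho_{XB}-C(\rho_X))$. We have shown that every mixed strategy of the first player has a response with payoff at most $\epsilon/2$. By the min-max theorem, one mixture of circuits achieves this bound against every $f$. Closure under complements gives the bound in absolute value.

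Finally, sample $O(\log|\mathcal F|/\epsilon^2)$ circuits from this mixture. By Hoeffding's inequality and a union bound, some sample increases the error by at most $\epsilon/2$. ∎

### 3.3 Recovering the classical theorems

Suppose that part of $X$ is classical. We may assume that each test first copies that part to its workspace, and so uses it only as a control. Then $\mathcal S$ also uses it only as a control. If all of $X$ is classical, $\mathcal S$ has the form $x\mapsto(x,h(x))$. This is the conclusion of the lemmas in [TTV09, JP14, CCLVW17].

The Dense Model Theorem is false for quantum states if the model must be dominated by the reference state in the operator order [CCLVW17]. It becomes true if the model is obtained from the reference state by postselection.

**Corollary 3.3** (Dense Model Theorem). *Let $\tau,\rho,\sigma$ be states on $X$ with $\mu\tau\preceq\rho$, where $0<\mu\le1$. Suppose no procedure of complexity $\mathrm{poly}(1/(\epsilon\mu))$ relative to $\mathcal F$ distinguishes $\rho$ from $\sigma$ with advantage above $\epsilon\mu$. Then some procedure of complexity $\mathrm{poly}(1/(\epsilon\mu))$ succeeds on input $\sigma$ with probability $(1\pm2\epsilon)\mu$. Conditioned on success, its output is $(\mathcal F,4\epsilon)$-indistinguishable from $\tau$.*

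*Proof.* Apply Theorem 3.2, with error $\epsilon\mu$, to the state
$$\mu\tau\otimes|1\rangle\langle1|+(\rho-\mu\tau)\otimes|0\rangle\langle0|$$
and the tests "$B=1$" and "$B=1$ and $f$ accepts". Run $\mathcal S$ on $\sigma$, and declare success if $B=1$.

By the hypothesis, the success probability $p$ is within $2\epsilon\mu$ of $\mu$. Likewise, the probability $p_f$ of success and acceptance by $f$ is within $2\epsilon\mu$ of $\mu\operatorname{tr}A_f\tau$. Since $p_f\le p$, we get $|p_f/p-\operatorname{tr}A_f\tau|\le|p-\mu|/\mu+2\epsilon\le4\epsilon$. ∎

For classical inputs the procedure does not change $x$, so its conditioned output is dense in $\sigma$ in the usual sense.

## 4 The Leakage Chain Rule

Classically, the chain rule follows by running the simulator on a high-entropy model of $(X,Z)$. This argument does not carry over, because a quantum simulator can move information from $X$ into $Z$.

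### 4.1 Classical side information

**Theorem 4.1.** *Let $\rho_{XZB}$ be a state on $n$ qubits in which $Z$ is classical, and let $s'=(s+n)\,\mathrm{poly}(L/\epsilon)$. If $\mathrm H^{\mathrm{HILL}}_{s',\epsilon'}(X|Z)_\rho\ge k$, then*
$$\mathrm H^{\mathrm{HILL}}_{s,\epsilon'+\epsilon}(XB|Z)_\rho\ge k-\ell\qquad\text{and}\qquad\mathrm H^{\mathrm{HILL}}_{s,\epsilon'+\epsilon}(X|ZB)_\rho\ge k-2\ell .$$

Both losses are optimal, as is seen by taking $X$ and $B$ maximally entangled.

*Proof.* Let $\sigma\preceq2^{-k}I\otimes\omega$ witness the hypothesis. Put $\sigma_z=\langle z|\sigma|z\rangle$ and $\lambda_z=2^{-k}\langle z|\omega|z\rangle$. Then $\sigma_z\preceq\lambda_zI_X$ and $\sum_z\lambda_z=2^{-k}$.

Let $\mathcal C$ be the compact convex set of states $\tau=\sum_z|z\rangle\langle z|\otimes\tau_z$ with $\tau_z\preceq L\lambda_zI_{XB}$. Every $\tau\in\mathcal C$ has $\mathrm H_{\min}(XB|Z)\ge k-\ell$. Writing $I_B=L\cdot(I_B/L)$ shows that also $\mathrm H_{\min}(X|ZB)\ge k-2\ell$. By the min-max theorem, it suffices to find, for each average $A$ of size-$s$ tests and their complements, some $\tau\in\mathcal C$ with
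$$\operatorname{tr}A\tau\ge\operatorname{tr}A\rho-\epsilon'-\epsilon .$$

Since $Z$ is classical in both $\rho$ and $\tau$, we may make each test copy $Z$ first, at a cost of at most $n$ gates. Then $A=\bigoplus_zA_z$. Apply Section 3.1 with $XZ$ in place of $X$ and $m=\lceil6/\epsilon\rceil$. The operators $E_j$ and $G_j$ are block diagonal, with blocks $E_{j,z}$ and $G_{j,z}$. By Lemma 2.5, a mixture of circuits of size $s'$ measures $Y$ with error $\epsilon/4$. So Lemma 3.1 gives
$$\operatorname{tr}Y\sigma\ge\operatorname{tr}Y\rho_{XZ}-\epsilon'-\epsilon/2\ge\operatorname{tr}A\rho-2\delta-\epsilon'-\epsilon/2. \tag{4.1}$$

Define $\tau_z$ greedily. Put weight $L\lambda_z$ on the eigenvectors of $A_z$, in decreasing order of eigenvalue, until the total weight reaches $\operatorname{tr}\sigma_z$. The last weight may be smaller. This is possible because $\operatorname{tr}\sigma_z\le\lambda_z\dim X$, and it gives $\tau\in\mathcal C$.

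Let $P_{j,z}$ project onto the eigenvectors of $A_z$ with eigenvalue above $a_{j+1}$. Then $E_{j,z}\preceq P_{j,z}$. The operator $I-G_{j,z}$ lies between $0$ and $I$. Its rank equals that of $\operatorname{tr}_BE_{j,z}$, which is at most $L\operatorname{rank}P_{j,z}$. Therefore
$$\operatorname{tr}(I-G_{j,z})\sigma_z\le\min\{\operatorname{tr}\sigma_z,\ L\lambda_z\operatorname{rank}P_{j,z}\}=\operatorname{tr}P_{j,z}\tau_z .$$
Sum over $z$ and average over $j<m$. Since $\frac1m\sum_{j<m}P_{j,z}\preceq A_z+\delta$, we obtain $\operatorname{tr}Y\sigma\le\operatorname{tr}A\tau+\delta$. Combining this with (4.1) and $3\delta\le\epsilon/2$ completes the proof. ∎

### 4.2 Quantum side information

**Theorem 4.2.** *Suppose there is a polynomial-time injective function $h$ that is one-way against polynomial-size quantum circuits. For every polynomial $m=m(\lambda)$ in the security parameter $\lambda$, there are states $\rho_{XZB}$, with $X$ classical and $B$ a classical bit, that can be prepared in polynomial time up to negligible error and satisfy the following.*

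1. *For all polynomials $s$ and all large $\lambda$, $\ \mathrm H^{\mathrm{HILL}}_{s,1/s}(X|Z)_\rho\ge m$.*
2. *For one fixed polynomial $s_0$, $\ \mathrm H^{\mathrm{HILL}}_{s_0,1/100}(X|ZB)_\rho<\log3$.*

*Proof.* **Keys.** Commit to a bit $\beta$ by
$$\mathrm{Com}(\beta;w,y)=\big(h(w),\,y,\,\langle w,y\rangle\oplus\beta\big),$$
and commit to strings bit by bit. This map is injective in $(\beta,w,y)$. It is hiding against quantum circuits by the quantum Goldreich–Levin theorem [AC02].

A *key* $\kappa$ is any string of the length of one bit commitment. Let $\bar\kappa$ be $\kappa$ with its last bit flipped. Call $\kappa$ *equivocal* if it is a commitment to 1. By injectivity, $\kappa$ and $\bar\kappa$ are never both equivocal.

By NP-completeness, we can compute from $\kappa$ a directed graph $\Gamma_\kappa$, on a fixed vertex set, that is Hamiltonian exactly when $\kappa$ is equivocal. In that case the coins of $\kappa$ efficiently yield a Hamiltonian cycle $C_\kappa$.

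**Openings.** A *record* is a string with the following fields, each of the length of a commitment to the object named: one field for each entry of an adjacency matrix, one for a permutation of the vertices, and one for a Hamiltonian cycle. An *opening* $o$ has one of two types, and determines a record $R_\kappa(o)$.

- A *type 0* opening consists of a permutation $\pi$, coins for the permutation field and all matrix fields, and an arbitrary string for the cycle field. The record commits to $\pi$ and to the adjacency matrix of $\pi(\Gamma_\kappa)$, and copies the arbitrary string.
- A *type 1* opening consists of a Hamiltonian cycle $C$ of the complete directed graph, coins for the cycle field and the matrix fields on $C$, and arbitrary strings for all other fields. The record commits to $C$ and to 1 on each arc of $C$, and copies the arbitrary strings.

Encode openings canonically by efficiently recognizable strings of a fixed length.

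If $\kappa$ is not equivocal, then $R_\kappa$ is injective. Indeed, two openings of the same type with the same record are equal, by injectivity of $\mathrm{Com}$. Two of different types would give $C\subseteq\pi(\Gamma_\kappa)$. For a tuple $x$ of $m$ openings, apply $R_\kappa$ coordinatewise.

Let $\mathcal D$ be the following distribution on openings, which does not depend on $\kappa$. The type, the permutation or cycle, and the coins are uniform. Each arbitrary string is a fresh commitment to zeros.

For equivocal $\kappa$, define a second distribution $\mathcal D_\kappa$. Pick a uniform $\pi$, and form a record by committing to $\pi(\Gamma_\kappa)$, $\pi$, and $\pi(C_\kappa)$ with fresh coins. This record has an opening of each type. Output one of the two at random.

The cycle $\pi(C_\kappa)$ is uniform, so $\mathcal D_\kappa$ differs from $\mathcal D$ only in the contents of unopened commitments. By hiding, the two are computationally indistinguishable, even given $\kappa$ and its coins.

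**The state.** Draw $x\sim\mathcal D^m$, a uniform bit $b$, and a random commitment $\kappa$ to 0. Put $x$ in $X$ and $b$ in $B$, and put in $Z$ the state
$$|\psi_{x,\kappa,b}\rangle=\frac{|\kappa,R_\kappa(x)\rangle+(-1)^b|\bar\kappa,R_{\bar\kappa}(x)\rangle}{\sqrt2}.$$

**Proof of item 1.** Averaging over $b$ removes the cross terms. So $\rho_{XZ}$ is the classical distribution of $(x,\kappa,R_\kappa(x))$, where $x\sim\mathcal D^m$ and $\kappa$ commits to a uniform bit.

Replace $\kappa$ by a commitment to 1, and then replace $\mathcal D^m$ by $\mathcal D_\kappa^m$. Both changes are computationally undetectable. In the final distribution, the $m$ types are uniform and independent of $Z$. Hence $\mathrm H_{\min}(X|Z)\ge m$ in that distribution.

**Proof of item 2.** Let $\Pi$ project onto the span of the vectors $|x\rangle|\psi_{x,\kappa,b}\rangle|b\rangle$. Here $x$ ranges over all tuples of openings, $\kappa$ over all keys ending in 0, and $b$ over both bits.

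A circuit of fixed polynomial size measures $\Pi$ as follows. It checks that $x$ is well formed. Controlled on $x$ and the key $\kappa$, it XORs $R_\kappa(x)$ into the second part of $Z$ and checks that the result is zero. It then applies a Hadamard gate to the last bit of the key and checks that this bit equals $b$. The state $\rho$ passes with certainty.

Given a basis string $(\kappa,c,b)$ of $ZB$, let $\gamma$ output the unique preimage of $c$ under $R_\kappa$, if $\kappa$ is not equivocal and a preimage exists. Otherwise $\gamma$ is arbitrary. At least one of $\kappa,\bar\kappa$ is not equivocal, so each vector spanning $\Pi$ contains a guessed string. Any state that is $(s_0,1/100)$-indistinguishable from $\rho$ passes with probability at least $0.99$. Lemma 2.6 now applies. ∎

Before the leak, the state in this example is entirely classical. The leaked bit is the outcome of one efficient measurement on it.

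## 5 Characterizations of Pseudoentropy

In this section $B$ is a classical label, and $\rho=\sum_b\rho_b\otimes|b\rangle\langle b|$.

### 5.1 The Hardcore Lemma

**Theorem 5.1.** *Let $B$ be a bit and $\mathcal F$ a finite family of tests on $XB$. Suppose that every procedure of complexity $\mathrm{poly}(1/\epsilon)$ relative to $\mathcal F$ guesses $B$ from $X$ with probability at most $p\le1$. Then $\rho$ is $(\mathcal F,\epsilon)$-indistinguishable from a state $\tau$, with $B$ classical, in which every measurement of $X$ guesses $B$ with probability at most $p+\epsilon$.*

*Proof.* One player picks $\tau=\sum_b\tau_b\otimes|b\rangle\langle b|$. The other picks an averaged test $A$ and an arbitrary measurement $(M_0,M_1)$ on $X$. The payoff is
$$\epsilon^{-1}\operatorname{tr}A(\rho-\tau)+\sum_b\operatorname{tr}M_b\tau_b .$$
For fixed $\tau$, the maximum of the first term is at least $0$, and the maximum of the second is at least $1/2$. So any $\tau$ that holds the payoff to $p+\epsilon$ satisfies both conclusions. By the min-max theorem, it suffices to show, for fixed $A$ and $M$, that the minimum $v$ of the payoff over $\tau$ is at most $p+\epsilon$.

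Let $A_b=\langle b|A|b\rangle$, and let $c$ be the least eigenvalue among the two operators $M_b-A_b/\epsilon$. Put $P_b=A_b/\epsilon+c$. Then
$$P_b\preceq M_b,\qquad\|P_b\|\le1/\epsilon,\qquad v=\sum_b\operatorname{tr}P_b\rho_b .$$
The $P_b$ are accessible, though the $M_b$ need not be. We will construct an accessible substitute for $M$.

Let $\eta=\epsilon/3$ and $W=2+\eta-P_0-P_1$. Read subscripts of $P$ modulo 2. Let $J_i$ be the $i\times i$ block tridiagonal matrix with $W$ on the diagonal and $P_k$ in positions $(k,k+1)$ and $(k+1,k)$.

We claim that $J_i\succeq\eta$. The operators $R_b=2M_b-P_b$ satisfy $R_b\succeq\pm P_b$, so
$$\begin{pmatrix}R_b&P_b\\P_b&R_b\end{pmatrix}\succeq0 .$$
Also $R_0+R_1=W-\eta$. Thus $J_i-\eta$ is a sum of such blocks, one for each consecutive pair of positions, plus a term $R_b\succeq0$ at each end. This proves the claim.

It follows that $D_i=\big((J_i^{-1})_{ii}\big)^{-1}$ is positive definite, and accessible for $i\le\mathrm{poly}$. The Schur complement formula gives $D_1=W$ and $D_{i+1}=W-P_iD_i^{-1}P_i$. Hence
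$$D_i+W-D_{i+1}=D_i+P_iD_i^{-1}P_i\succeq\pm2P_i .$$
Take $m=\lceil\|W\|/(2\eta)\rceil$, and define
$$S_b=\frac1{2m}\sum_{\substack{1\le i\le2m\\ i\equiv b\ (\mathrm{mod}\ 2)}}(D_i+W-D_{i+1}),\qquad T_b=\frac{S_b+P_b}2 .$$
Then $S_b\succeq\pm P_b$, so $T_b\succeq0$ and $T_b\succeq P_b$. The sum $S_0+S_1$ telescopes to $W+(D_1-D_{2m+1})/(2m)\preceq W+\eta$. Therefore $T_0+T_1\preceq1+\eta$.

Consider the measurement whose outcome 0 has operator $T_0/(1+\eta)$. Its outcome 1 has operator at least $T_1/(1+\eta)$, so it guesses $B$ with probability at least $v/(1+\eta)$. Implement it with error $\eta$ by Lemma 2.5. The hypothesis gives $v\le(p+\eta)(1+\eta)\le p+\epsilon$. ∎

### 5.2 The PAME theorem fails

**Theorem 5.2.** *For all $r\ge\ell\ge2$ there are a classical oracle $O$ and a state $\rho_{XB}$, where $X$ has $n=O(r^2\ell)$ qubits and $B$ is classical, with the following properties.*

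1. *Every circuit with at most $2^{r/4}$ gates and oracle calls guesses $B$ from $X$ with probability at most $4/L+O(2^{-r/4})$. This holds even with $2^{r/4}$ qubits of advice depending on $O$.*
2. *One test, with $O(n)$ gates and two oracle calls, accepts $\rho$ with certainty. Every state that it accepts with probability at least $0.99$ has $\mathrm H_{\min}(B|X)<\log3$.*

**Interpretation.** Classically, a multicalibrated partition gives a model of $(X,B)$, obtained by resampling $B$ independently inside each piece. The optimal predictor for this model outputs the most likely label of the piece. It is efficient, and it does equally well on the real distribution.

Theorem 5.2 excludes any quantum model with this property. For $L=16$, efficient predictors succeed with probability at most $1/4+o(1)$, while every model can be predicted with probability above $1/3$. This remains so if the overhead may be an arbitrary function of $L$ and $\epsilon$, times a polynomial in $n$.

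The proof uses the following random trees. Let $D=256r$. In the infinite rooted tree with $L-1$ children per vertex, give each non-root vertex $u$ an independent *label*
$$\xi_u\in\{0,\dots,r-1,\infty\}.$$
The label is $\infty$ with probability $1/2$, and takes each other value with probability $1/(2r)$.

Give the root a *budget* $t\ge0$. A child $u$ of a vertex with budget $t'$ gets budget $\min\{t'-1,D\xi_u\}$. Let $T_t$ be the set of vertices with nonnegative budget. It is a subtree that contains the root and has depth at most $t$.

**Lemma 5.3.** *If $t,t'\ge rD$, then a quantum algorithm making $q$ membership queries distinguishes $T_t$ from $T_{t'}$ with advantage at most $2\sqrt{q2^{-r}}$.*

The proof is in Appendix B.

*Proof of Theorem 5.2.* **One tree.** Let $t=rD$, and pick $b\in[L]$ uniformly. Take independent trees $T_{t+1}$ and $T_t$, with roots $c$ and $v$, and join the roots by an edge of color $b$. At each vertex, assign to the $L-1$ possible child edges, in order, the colors not used by the edge leading toward the other root.

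The two complete trees of depth $t+1$ have at most $L^{t+2}$ vertices in total. Name the vertices by a uniformly random injection into $\{0,1\}^{(t+2)\ell}$, and call the resulting named tree $F$. Let $\pi_a$ be the involution on names that swaps the endpoints of each edge of color $a$ and fixes all other names. Define
$$|e\rangle=\frac{|c\rangle-|v\rangle}{\sqrt2},\qquad\rho^F=\mathbb E\big[\,|e\rangle\langle e|\otimes|b\rangle\langle b|\ \big|\ F\,\big].$$

We claim that a fixed algorithm making $q$ queries to the $\pi_a$ guesses $b$ from $|e\rangle$ with probability at most
$$4/L+6\sqrt{q2^{-r}} \tag{5.1}$$
on average over $F$. Since $|e\rangle\langle e|\preceq|c\rangle\langle c|+|v\rangle\langle v|$, it suffices to add the success probabilities on inputs $c$ and $v$.

*Input $c$.* Consider the random named, colored tree whose root has budget $t+1$ and $L$ children, one for each color. Condition on the child of color $b$ having label $\infty$, an event of probability $1/2$. This gives exactly the law of $(F,c)$ given $b$. So for each $b$, that law is at most twice one fixed distribution. Even an algorithm that knows all of $F$ therefore succeeds with probability at most $2/L$.

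*Input $v$.* Now the budgets on the near and far sides of the central edge are $(t,t+1)$. Change them to $(t,t)$, and then to $(t+1,t)$, which is the experiment with input $c$.

Each change concerns one side only. A reduction can choose $b$, the other side, and names for both complete trees. An edge on the unknown side is present exactly when its deeper endpoint is. So the reduction can answer each query to $\pi_a$ with two membership queries, one of them for uncomputing. By Lemma 5.3, the two changes together cost at most $4\sqrt{2q2^{-r}}$. This proves (5.1).

**Removing the advice.** We use salting; compare [CGLQ20]. Take $N=4^r$ independent trees $F_1,\dots,F_N$, with involutions $\pi_{i,a}$, and put
$$O(i,a,u)=\pi_{i,a}(u),\qquad\rho=\frac1N\sum_i|i\rangle\langle i|\otimes\rho^{F_i}.$$
For each choice of the trees, let $\alpha$ consist of the description of the best circuit together with its advice. It has $S=O(2^{r/4}r^4)$ qubits. Given $\alpha$, one fixed algorithm runs that circuit with $q\le2^{r/4}$ queries. We bound its success probability on average over the trees.

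Draw the challenge index $i$ by first choosing a random set $J$ of $2^r$ indices, and then a random $i\in J$. We make two changes to the experiment.

First, answer all queries with index in $J\setminus\{i\}$ by zero. Given $i$, the original run is independent of $J$, and each other index lies in $J$ with probability at most $2^{-r}$. So before each query, the component of the state on the altered indices has expected norm at most $2^{-r/2}$. By the hybrid argument [BBBV97], the success probability changes by at most $2q2^{-r/2}$.

Second, fix $J$ and the trees outside $J$. The trees in $J$ are independent, so the mutual informations satisfy
$$\sum_{i\in J}I(F_i:\alpha)\le I\big((F_i)_{i\in J}:\alpha\big)\le S .$$
The modified experiment depends on the trees in $J$ only through $(F_i,\alpha)$. By the quantum Pinsker inequality, replacing $\alpha$ with an independent copy changes the success probability by at most $\sqrt{S2^{-r}}$ on average over $i$.

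Now (5.1) applies. The original average success probability is thus at most
$$4/L+6\sqrt{q2^{-r}}+2q2^{-r/2}+\sqrt{S2^{-r}}=4/L+O(2^{-r/4}).$$
Fix trees that meet this bound. This proves item 1.

**The test.** Let $U$ be the involution $|i,u,a\rangle\mapsto|i,\pi_{i,a}(u),a\rangle$ on $XB$, and let $\Pi=(I-U)/2$. To apply a controlled $U$, query $O$ into a blank register, apply a controlled swap, and query again to erase that register. A Hadamard test therefore measures $\Pi$ with $O(n)$ gates and two oracle calls. It accepts $\rho$ with certainty.

The range of $\Pi$ is spanned by the vectors $(|i,u,a\rangle-|i,u',a\rangle)/\sqrt2$, where $uu'$ is an edge of color $a$ in $F_i$. Root each tree arbitrarily, and let $\gamma(i,u)$ be the color of the edge from $u$ to its parent. It is arbitrary if $u$ is a root or names no vertex. The child endpoint of each edge is then guessed. Lemma 2.6, with $B$ as the secret and $X$ as the side information, gives item 2. ∎

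## 6 Conclusions & Future Work

Simulation extends to arbitrary quantum states. The passage from computational hardness to a high-entropy model is more fragile. It holds for one bit, and for leakage with classical side information, but it fails in general. Several questions remain.

**Weaker assumptions.** Theorem 5.2 is relative to an oracle, which matches the generality of the classical theorems. We do not know a counterexample from standard assumptions, and our bounds do not decide labels of two or three bits. We also do not know whether injectivity is needed in Theorem 4.2.

**Optimal complexity.** We have not optimized the polynomial in Theorem 3.2.

**Leakage-resilient stream ciphers.** The cipher analyzed in [CCLVW17] is proved secure only against bounded quantum storage. Theorem 4.2 shows that this restriction cannot be removed by a general chain rule for HILL pseudoentropy. It does not give an attack on the cipher, and we leave that security question open.

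## References

- [AA25] N. Avidan, R. Arnon. Quantum computational unpredictability entropy and quantum leakage resilience. arXiv:2505.13710.
- [AC02] M. Adcock, R. Cleve. A quantum Goldreich–Levin theorem with cryptographic applications. STACS 2002.
- [AHRA26] N. Avidan, T. Hahn, J. Renes, R. Arnon. Fully quantum computational entropies. ITCS 2026.
- [Amb02] A. Ambainis. Quantum lower bounds by quantum arguments. JCSS, 2002.
- [And73] T. Ando. Structure of operators with numerical radius one. Acta Sci. Math., 1973.
- [BBBV97] C. Bennett, E. Bernstein, G. Brassard, U. Vazirani. Strengths and weaknesses of quantum computing. SIAM J. Comput., 1997.
- [BS26] J. Bartusek, I. Shalit. On the cryptographic structure required for verifying qubits. arXiv:2606.05527.
- [BT23] S. Beigi, M. Tomamichel. Lower bounds on error exponents via a new quantum decoder. arXiv, 2023.
- [Cam19] E. Campbell. Random compiler for fast Hamiltonian simulation. Phys. Rev. Lett., 2019.
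- [CCLVW17] Y.-H. Chen, K.-M. Chung, C.-Y. Lai, S. Vadhan, X. Wu. Computational notions of quantum min-entropy. arXiv:1704.07309.
- [CDV24] S. Casacuberta, C. Dwork, S. Vadhan. Complexity-theoretic implications of multicalibration. STOC 2024.
- [CGLQ20] K.-M. Chung, S. Guo, Q. Liu, L. Qian. Tight quantum time-space tradeoffs for function inversion. FOCS 2020.
- [DP08] S. Dziembowski, K. Pietrzak. Leakage-resilient cryptography. FOCS 2008.
- [FS89] U. Feige, A. Shamir. Zero knowledge proofs of knowledge in two rounds. CRYPTO 1989.
- [GHV21] A. Gilyén, M. Hastings, U. Vazirani. (Sub)exponential advantage of adiabatic quantum computation with no sign problem. STOC 2021.
- [GOS06] J. Groth, R. Ostrovsky, A. Sahai. Non-interactive zaps and new techniques for NIZK. CRYPTO 2006.
- [GPT26] P. Gopalan, M. Prabhakaran, P. Tankala. Universal hardness from masking channels. arXiv:2611.05296.
- [GSLW19] A. Gilyén, Y. Su, G. H. Low, N. Wiebe. Quantum singular value transformation and beyond. STOC 2019; arXiv:1806.01838.
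- [GW11] C. Gentry, D. Wichs. Separating succinct non-interactive arguments from all falsifiable assumptions. STOC 2011.
- [HKRR18] Ú. Hébert-Johnson, M. Kim, O. Reingold, G. Rothblum. Multicalibration: calibration for the (computationally-identifiable) masses. ICML 2018.
- [Hol05] T. Holenstein. Key agreement from weak bit agreement. STOC 2005.
- [HV25] L. Hu, S. Vadhan. Generalized and unified equivalences between hardness and pseudoentropy. arXiv:2507.05972.
- [Imp95] R. Impagliazzo. Hard-core distributions for somewhat hard problems. FOCS 1995.
- [JP14] D. Jetchev, K. Pietrzak. How to fake auxiliary input. TCC 2014.
- [Kav12] A. Kavruk. The weak expectation property and Riesz interpolation. arXiv, 2012.
- [KPW13] S. Krenn, K. Pietrzak, A. Wadia. A counterexample to the chain rule for conditional HILL entropy. TCC 2013.
- [KRS09] R. König, R. Renner, C. Schaffner. The operational meaning of min- and max-entropy. IEEE Trans. Inf. Theory, 2009.
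- [LMR14] S. Lloyd, M. Mohseni, P. Rebentrost. Quantum principal component analysis. Nature Physics, 2014.
- [MRS25] S. Mitrović, R. Rubinfeld, M. Singhal. Locally computing edge orientations. arXiv:2501.02136.
- [RTTV08] O. Reingold, L. Trevisan, M. Tulsiani, S. Vadhan. Dense subsets of pseudorandom sets. FOCS 2008.
- [TTV09] L. Trevisan, M. Tulsiani, S. Vadhan. Regularity, boosting, and efficiently simulating every high-entropy distribution. CCC 2009.
- [VZ12] S. Vadhan, C. J. Zheng. Characterizing pseudoentropy and simplifying pseudorandom generator constructions. STOC 2012.
- [Zhe14] C. J. Zheng. A uniform min-max theorem and characterizations of computational randomness. PhD thesis, Harvard, 2014.

## Appendix A: Implementing Accessible Operators

A unitary $U$ is an *$(\alpha,\zeta)$-encoding* of $T$ if $\|T-\alpha\langle0|U|0\rangle\|\le\zeta$. The bra and ket act on ancillas, whose numbers may differ when $T$ is rectangular. We use the following results of [GSLW19] (Lemmas 52 and 53 and Theorems 56 and 26 of the arXiv version). Each construction uses controlled copies of the given encodings and their inverses, together with polynomially many gates outside $X$.

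1. From $(\alpha_i,\zeta)$-encodings of operators $T_i$, one obtains a $(\sum_i|c_i|\alpha_i,\sum_i|c_i|\zeta)$-encoding of $\sum_ic_iT_i$. One also obtains an $(\alpha_1\alpha_2,O((\alpha_1+\alpha_2)\zeta))$-encoding of $T_1T_2$.
2. Let $T$ be Hermitian with $\|T\|\le\alpha$, and let $p$ be a real polynomial of degree $d$ with $|p|\le1/2$ on $[-1,1]$. Then $O(d)$ uses of an $(\alpha,\zeta)$-encoding of $T$ give a $(1,O(d\sqrt{\zeta/\alpha}))$-encoding of $p(T/\alpha)$.
3. If $\langle0|U|0\rangle$ has all singular values at least $\beta$, then $O(\beta^{-1}\log(1/\zeta))$ uses of $U$ give a $(1,\zeta)$-encoding of the isometry in its polar decomposition.

*Proof of Lemma 2.5.* First allow controlled $e^{\pm iA}$ as *ideal gates*, together with arbitrary two-qubit gates outside $X$. We claim that every accessible $T$ has a normalization $\alpha\le\mathrm{poly}$ such that, for all $\zeta$, there is an $(\alpha,\zeta)$-encoding of $T$ with $\mathrm{poly}(L/(\epsilon\zeta))$ gates.

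Adjoints and added identity factors preserve this property, and item 1 handles products and linear combinations. For $g(T)$, extend $g$ by constants outside its interval. By Jackson's theorem, $x\mapsto g(\alpha x)$ is approximated on $[-1,1]$ to within $\zeta$ by a polynomial of degree $\mathrm{poly}/\zeta^2$. Rescale this polynomial and apply item 2, using a sufficiently accurate encoding of $T$.

The matrix units have exact encodings. The operator $A$ has the property because $\sin A=(e^{iA}-e^{-iA})/(2i)$ and $\arcsin$ is Lipschitz on $[0,\sin1]$. There are only constantly many rounds, so the claim follows.

Let $K$ be an accessible isometry, and take an $(\alpha,\zeta')$-encoding with $\zeta'\le1/2$. Its block has singular values at least $1/(2\alpha)$, and its polar isometry is within $2\zeta'$ of $K$. Item 3 gives a $(1,3\zeta')$-encoding of $K$. Since $K$ is an isometry, this implements $K$ to within diamond distance $O(\sqrt{\zeta'})$.

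It remains to remove the ideal gates. Write $A=\mathbb E_fA_f$, and let $\Pi_f=U_f^\dagger|1\rangle\langle1|U_f$, where $|1\rangle\langle1|$ acts on the output qubit. Then $A_f=\langle0|\Pi_f|0\rangle$. Let $C=|1\rangle\langle1|$ on the control qubit, and let $R$ be an integer.

Sample $f$, take a fresh workspace, apply $e^{\pm iC\otimes\Pi_f/R}$, and discard the workspace. This uses two oracle gates and one two-qubit gate outside $X$. By Taylor's theorem, the resulting channel is within $2/R^2$ in diamond norm of
$$\mathrm{id}\pm\tfrac iR[C\otimes A,\ \cdot\ ].$$
The same bound holds for conjugation by $e^{\pm iC\otimes A/R}$. So $R$ repetitions implement one ideal gate with error $4/R$.

Choose $\zeta'$ and $1/R$ polynomially small, and compile the gates outside $X$ by the Solovay–Kitaev theorem. For the measurement $\{Y,I-Y\}$, apply the result to the accessible isometry $|1\rangle\otimes Y^{1/2}+|0\rangle\otimes(I-Y)^{1/2}$. ∎

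## Appendix B: The Lower Bound for Random Trees

We prove Lemma 5.3 using a coupling in which each individual disagreement is hard to predict. For labelings $\xi,\xi'$ and root budgets $t,t'$, let $\Delta_w$ be the indicator that $w$ belongs to exactly one of $T_t(\xi)$ and $T_{t'}(\xi')$. We write $\|\cdot\|_2$ for the $L^2$ norm over a random labeling.

**Claim B.1.** *Let $0\le j\le r$ and $t,t'\ge jD$. There is a coupling of two random labelings such that, for every vertex $w$ and all nonnegative functions $f,g$,*
$$\mathbb E[\Delta_wf(\xi)g(\xi')]\le2^{-j}\|f\|_2\|g\|_2 .$$

*Proof.* For $j=0$, any coupling works by Cauchy–Schwarz. Assume the claim for some $j<r$, and let $t,t'\ge(j+1)D$.

**The coupling.** Call a label *high* if it exceeds $j$. Let $P$ be the distribution of one label, and let $\theta=1/(128r)$. Define a symmetric coupling $\nu$ of $P$ with itself as follows. For each high $a$, give mass $\theta P(a)$ to each of $(a,j)$ and $(j,a)$, and put all remaining mass on the diagonal. This is possible because $P(j)=1/(2r)=64\theta$.

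Under $\nu$, if one label is high, the other is high with probability $1-\theta$. If one label equals $j$, the other is high with probability at most $1/64$.

Call the root *active*. For each child $u$ of an active vertex of depth less than $D$, draw $(\xi_u,\xi'_u)$ independently from $\nu$, and proceed as follows.

- If both labels are high, $u$ is active. An active vertex of depth $D$ is said to have *type III*.
- If $\xi_u$ is high and $\xi'_u=j$, then $u$ has *type I*. In the reverse case it has *type II*.
- Otherwise both labels equal some $a\le j$. Give the descendants of $u$ identical random labels in the two labelings.

An active vertex of depth $d$ has both budgets at least $(j+1)D-d$. So in the last case both budgets of $u$ equal $aD$, and the two trees agree below $u$. At a vertex of type I, II, or III, both budgets are at least $jD$. Label its descendants by the inductive coupling for those budgets.

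All these choices are independent in disjoint subtrees. Each labeling separately has independent labels with law $P$.

**The estimate.** Fix $w$. If $\Delta_w=1$, then the path from the root to $w$ contains a unique vertex $u$ of type I, II, or III. Let $\mathcal E_1,\mathcal E_2,\mathcal E_3$ be the events that the path contains a vertex of the respective type.

On $\mathcal E_i$, condition on $u$ and on all label pairs at vertices not strictly below $u$, and apply the inductive bound. Then average, using Cauchy–Schwarz. This gives
$$\mathbb E[\mathbf 1_{\mathcal E_i}\Delta_wfg]\le2^{-j}\,\mathbb E[\mathbf 1_{\mathcal E_i}f^2]^{1/2}\,\mathbb E[\mathbf 1_{\mathcal E_i}g^2]^{1/2}. \tag{B.1}$$

Given $\xi'$, only one vertex on the path can have type I, namely the first whose $\xi'$-label is not high. Given the label pairs on the path up to that vertex, the other $\xi'$-labels are independent with law $P$. So those other labels carry no information about $\mathcal E_1$. Hence $\Pr[\mathcal E_1\mid\xi']\le1/64$, and by symmetry $\Pr[\mathcal E_2\mid\xi]\le1/64$.

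In the same way, given either labeling, $\mathcal E_3$ has probability at most $(1-\theta)^D\le e^{-2}<1/4$. Summing (B.1) over $i$ gives
$$\mathbb E[\Delta_wfg]\le2^{-j}\Big(\frac18+\frac18+\frac14\Big)\|f\|_2\|g\|_2=2^{-(j+1)}\|f\|_2\|g\|_2 . \qquad∎$$

*Proof of Lemma 5.3.* Use Claim B.1 with $j=r$. We may assume that the algorithm is unitary until its final measurement. Let $\psi$ and $\psi'$ be its states just before a given query, when run on $T_t(\xi)$ and $T_{t'}(\xi')$. Let $Q_w$ project onto the states that query $w$.

The query changes $\langle\psi|\psi'\rangle$ by at most $2\sum_w\Delta_w\|Q_w\psi\|\,\|Q_w\psi'\|$. The state $\psi$ depends only on $\xi$, and $\psi'$ depends only on $\xi'$. By the claim and Cauchy–Schwarz, the expected change is at most
$$2\cdot2^{-r}\sum_w\big(\mathbb E\|Q_w\psi\|^2\big)^{1/2}\big(\mathbb E\|Q_w\psi'\|^2\big)^{1/2}\le2\cdot2^{-r}.$$
The inner product starts at 1, and the other operations preserve it. So the final states satisfy $\mathbb E\|\psi-\psi'\|^2\le4q2^{-r}$. The distinguishing advantage is at most $\mathbb E\|\psi-\psi'\|\le2\sqrt{q2^{-r}}$. ∎
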